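\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Oc}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lipman}{Lipman's theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
A theorem of Haution states that the singularities of a reduced quasi-excellent scheme can be resolved over all its points of codimension at most two. We give a short proof in which no local resolution is chosen, extended or glued: it is enough to normalise and blow up the singular locus sufficiently many times. As in the original proof, the only deep ingredient is Lipman's resolution of surfaces. A variant of the construction commutes with regular morphisms.
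\end{abstract}
\title{Resolution in codimension two by normalised blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
For some questions on algebraic cycles, a partial resolution of singularities is as good as a complete one. Haution proved in \cite[Theorem~2.1]{Hau} that a reduced quasi-excellent scheme $X$ has a projective modification which leaves the regular locus untouched and is regular over every point of codimension $\leq 2$. He drew consequences for the Chern character, Steenrod squares and bivariant Chow groups. When $X$ has dimension two, the statement is the resolution of surfaces, due to Lipman \cite{Lip}, and the problem is to pass from there to arbitrary dimension. We show in Theorem~\ref{th:main} that the usual procedure for surfaces, applied without change to $X$, reaches such a modification after finitely many steps.\\

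The proof in \cite{Hau} constructs the modification from local pieces. It reduces to the normal case using the dimension formula, and shows that only finitely many singular points of codimension two remain. A resolving blow-up is chosen at each of them. The centres are then extended to $X$ by a scheme theoretic image, and one checks that the global blow-up restricts to the chosen ones. Temkin's localisation argument \cite[Proposition~2.3.4]{Tem} also extends local blow-ups, one at a time, in the course of a noetherian induction.

The closest earlier argument that we know is due to Brion \cite[\S2]{Bri}. In a result on varieties with a group action, he iterates the normalised blow-up of the singular locus of a normal variety, applies Lipman's theorem to finitely many two-dimensional localisations, and examines the image of the remaining singular locus. We use the same sequence of blow-ups. What we add is that the descending chain condition can be applied directly to these images, as a stripped-down form of Temkin's induction. There is then no centre to extend, no list of singular points to draw up, and no need to compare codimensions in $X$ and in its normalisation.

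We use Lipman's theorem in its textbook form, which asserts that the procedure terminates for surfaces. This is more precise than the mere existence of a resolution. The proof in \cite{Hau} uses a different refinement, namely resolution by a single blow-up with zero-dimensional centre (a footnote there indicates that less would suffice). Both are statements about dimension two only.\\

Section~\ref{sect:conv} recalls the procedure and Lipman's theorem.

Section~\ref{sect:res} contains the proof. The images in $X$ of the successive singular loci form a decreasing sequence of closed subsets, which must stabilise. Since the procedure commutes with localisation, every point of codimension $\leq 2$ eventually leaves that sequence.

Section~\ref{sect:funct} is a complement, not needed for the main theorem. By discarding some components of the centres, we make the modification functorial for regular morphisms.

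\section{Conventions and background}
\label{sect:conv}

\subsection{Schemes}
As in \cite{Hau}, by a scheme we mean a noetherian separated scheme. For a point $s$ of a scheme $X$, we write $\codim_X(s)=\dim\Oc_{X,s}$. The set of points whose local ring is not regular is denoted by $\Sing X$, and its complement is the \emph{regular locus}.

\subsection{Excellence}
Quasi-excellence is inherited by schemes of finite type and by spectra of local rings. A quasi-excellent scheme has closed singular locus and finite normalisation. It is \emph{excellent} if it is also universally catenary. See \cite[Expos\'e~I]{ILO}.

\subsection{Projectivity}
Projective morphisms are those of \cite[(5.5.2)]{EGA2}, as in \cite{Hau}. They are proper, they are stable under composition, and they include blow-ups and finite morphisms \cite[(5.5.3), (5.5.5), (6.1.11)]{EGA2}.

\subsection{Normalised blow-ups}
\label{conv:tower}
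To a reduced quasi-excellent scheme $X$ we attach the sequence
\[
\cdots\to X_2\to X_1\to X_0\to X,
\]
where $X_0$ is the normalisation of $X$, and $X_{n+1}$ is the normalisation of the blow-up of $X_n$ along the reduced closed subscheme $\Sing X_n$. Each $X_n$ is normal and quasi-excellent. The singular locus of a reduced scheme is nowhere dense, so each arrow is projective, birational, and an isomorphism over the regular locus of its target. These three properties pass to the composite $f_n\colon X_n\to X$. The sequence attached to a scheme $Y$ is written $(Y_n)$.

\subsection{Surfaces}
The following result is due to Lipman \cite{Lip}. For this formulation, see \cite[Theorem~1.1]{Art} or \cite[Theorem~8.3.44]{Liu}.

\begin{lipman}
If $Y$ is a reduced quasi-excellent scheme of dimension $\leq 2$, then $Y_n$ is regular for all large $n$.
\end{lipman}

The last two references state it for excellent surfaces, which amounts to the same. Indeed $Y_0$ is normal of dimension $\leq 2$, hence Cohen--Macaulay, hence universally catenary \cite[Theorems~23.8 and 17.9]{Mat}. So each of its connected components is either regular of dimension $\leq 1$, or a normal excellent surface.

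\section{Resolving by normalised blow-ups}
\label{sect:res}

\begin{theorem}
\label{th:main}
For any reduced quasi-excellent scheme $X$, there are a normal (in particular reduced) scheme $\widetilde{X}$ and a projective birational morphism $f\colon\widetilde{X}\to X$ such that:
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item \label{c:reg} every point $x\in\widetilde{X}$ with $\codim_X(f(x))\leq 2$ is a regular point of $\widetilde{X}$;
\item \label{c:iso} $f$ is an isomorphism over the regular locus of $X$.
\end{enumerate}
One may take for $f$ the morphism $f_N\colon X_N\to X$, for any large enough $N$.
\end{theorem}
\begin{proof}
In view of \ref{conv:tower}, only \ref{c:reg} requires an argument. The set
\[
B_n=f_n(\Sing X_n)
\]
is closed in $X$, because $f_n$ is proper. The morphism $X_{n+1}\to X_n$ is an isomorphism over the regular locus, so it sends singular points to singular points, and $B_{n+1}\subset B_n$. As $X$ is noetherian, we have $B_N=\bigcap_n B_n$ for all large $N$.

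Let $s\in X$ be a point of codimension $\leq 2$, and $Y=\Spec\Oc_{X,s}$. By Lipman's theorem, $Y_n$ is regular for some $n$. By Lemma~\ref{lemm:loc} below, $X_n$ is then regular at every point over $s$. Thus $s\notin B_n$, and therefore $s\notin B_N$. This is \ref{c:reg}.
\end{proof}

\begin{remark}
The codimension of $s$ intervenes only through Lipman's theorem. The proof shows that $X_N$ is regular over every point $s$ for which the sequence attached to $\Spec\Oc_{X,s}$ reaches a regular scheme.
\end{remark}

We have used the routine fact that the sequence commutes with localisation.

\begin{lemma}
\label{lemm:loc}
Let $s$ be a point of a reduced quasi-excellent scheme $X$, and $Y=\Spec\Oc_{X,s}$. Then $Y_n\simeq X_n\times_XY$ for all $n$. The local ring of $X_n$ at any point over $s$ is a local ring of $Y_n$.
\end{lemma}
\begin{proof}
We may assume that $X=\Spec R$. Let $M\subset R$ be the complement of the prime $s$. Base change to $Y$ replaces each affine chart $\Spec A$ of an $X$-scheme by $\Spec M^{-1}A$. This retains all points over $s$, and does not alter the local rings at the points retained. In particular, if $I$ is the radical ideal defining $\Sing(\Spec A)$, then $M^{-1}I$ is the radical ideal defining $\Sing(\Spec M^{-1}A)$. Since inverting $M$ commutes with normalisation and with forming the Rees algebra $\bigoplus_k I^k$, the lemma follows by induction on $n$.
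\end{proof}

\section{Functoriality}
\label{sect:funct}

A morphism $h\colon W\to V$ is \emph{regular} if it is flat with geometrically regular fibres. It remains so after a base change of finite type \cite[(6.8.3)]{EGA4}. For such $h$ we have $\Sing W=h^{-1}(\Sing V)$, and $W$ is reduced, resp.\ normal, whenever $V$ is \cite[Theorems~23.7 and 32.2]{Mat}. As flat base change preserves finite birational morphisms, it follows that the normalisation of a reduced quasi-excellent scheme commutes with regular base change.

\begin{proposition}
The morphisms $\widetilde{X}\to X$ with the properties listed in Theorem~\ref{th:main} can be chosen so that, for every regular morphism $g\colon Y\to X$ of reduced quasi-excellent schemes, the $Y$-schemes $\widetilde{Y}$ and $\widetilde{X}\times_XY$ are isomorphic.
\end{proposition}
\begin{proof}
Set $X'_0=X_0$. Given $X'_n$, let $C_n(X)$ be the reduced union of those irreducible components of $\Sing X'_n$ whose generic point lies over a point of codimension $\leq 2$ in $X$. Let $X'_{n+1}$ be the normalisation of the blow-up of $X'_n$ along $C_n(X)$. The arrows of this sequence have the three properties noted in \ref{conv:tower}. Since codimension does not increase under generisation,
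\begin{equation}
\label{eq:centre}
C_n(X)\text{ contains every singular point of $X'_n$ lying over codimension }\leq 2.
\end{equation}

We prove by induction that $Y'_n\simeq X'_n\times_XY$, the case $n=0$ having been seen above. Assume this for some $n$, so that the projection $h\colon Y'_n\to X'_n$ is regular. By flatness, the generic points of $\Sing Y'_n=h^{-1}(\Sing X'_n)$ are the generic points $y$ of the fibres $h^{-1}(x)$, where $x$ runs over the generic points of $\Sing X'_n$. The generic points of $h^{-1}(C_n(X))$ are described in the same way. Let $s\in X$ and $t\in Y$ be the images of $x$ and $y$. The morphism $h^{-1}(x)\to g^{-1}(s)$ comes from a field extension, hence is flat, so $t$ is a generic point of $g^{-1}(s)$. Therefore $\codim_Y(t)=\codim_X(s)$ by \cite[Theorem~15.1]{Mat}. It follows that $C_n(Y)=h^{-1}(C_n(X))$ as sets, and also as schemes, both being reduced. Blow-ups and normalisations commute with regular base change, which completes the induction.

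By \eqref{eq:centre}, the generic points of $C_{n+1}(X)$ are mapped into $C_n(X)$. So the images $D_n$ of $C_n(X)$ in $X$ form a decreasing sequence of closed subsets, and $D_N=\bigcap_nD_n$ for some $N$. Let $s\in X$ have codimension $\leq 2$, and take $Y=\Spec\Oc_{X,s}$. Then $X'_n\times_XY\simeq Y'_n=Y_n$ is regular for large $n$ by Lipman's theorem, whence $s\notin D_N$. By its definition, $C_N(X)$ must then be empty. Thus the sequence $(X'_n)$ is eventually constant, and we let $\widetilde{X}$ be its final value. It satisfies \ref{c:reg} by \eqref{eq:centre}, and commutes with regular base change by the previous paragraph.
\end{proof}

\end{document}
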